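\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rin}{\mathcal{R}_{\mathrm{in}}}
\newcommand{\Rout}{\mathcal{R}_{\mathrm{out}}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\allowdisplaybreaks

\begin{document}

\title{Covert Multi-Access with Local Randomness:\\ Shorter Keys and Scaling Beyond the Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the multi-access channel with covert and non-covert users of Bounhar, Sarkiss, and Wigger. We achieve a strictly larger region of message and key rates than the one stated there as the capacity region. On a simple channel for which that region permits no keyless covert communication, more than $95\%$ of the covert capacity is attained without a key. We give single-letter inner and outer bounds on the message, key, and local-randomness rates for any number of users. The inner bound is exact when the non-covert users are absent or send no data, when the encoders are deterministic, when the keys are long, and when the non-covert users signal at full rate. The results also cover channels on which the covert users cancel each other at the warden to first order. Under a divergence budget $\delta$ the throughput is of order $n^\theta\delta^{1-\theta}$, and the exponents that occur are exactly $1/2$, $3/4$, and the rationals in $[5/6,1)$. Outside the exact cases, we show that both bounds can be loose and that no fixed number of letters makes the inner bound tight.
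\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{overt} communication asks how much data can be delivered while a warden, who watches the channel, cannot tell whether anything is being sent. Bash, Goeckel, and Towsley \cite{bash} showed that over $n$ uses of a Gaussian channel the answer is of order $\sqrt n$. For discrete memoryless channels (DMCs), the constant in this square-root law was found in \cite{wang,bloch}. Bloch \cite{bloch} also found the key length that a deterministic encoder needs at the largest covert rate. For binary inputs, it is proportional to the positive part of $\D_Z-\D_Y$, where $\D_Z$ and $\D_Y$ are the divergences that one non-zero symbol causes at the warden and at the receiver.

Arumugam and Bloch \cite{ab} treated the multi-access channel (MAC). They assume that a certain chi-squared distance is positive, and suggest that the throughput would otherwise approach $n^{2/3}$. Bounhar, Sarkiss, and Wigger \cite{bsw} added non-covert users, gave the covert users unlimited local randomness, and stated a single-letter formula for all achievable message and key rates \cite[Theorem~2]{bsw}. The capacity--key tradeoff of DMCs and binary-input MACs is studied further in \cite{bsw2}. In the scheme of \cite{bsw}, a user spends local randomness only on channel uses that carry none of its data.

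In this work, local randomness is used inside the codeword. A codeword entry is a probability distribution, from which the input is drawn privately. This lowers both $\D_Y$ and $\D_Z$, but it can lower $\D_Z$ faster and reverse their order. The resulting rates can lie outside the region of \cite{bsw}, whose converse therefore does not hold as stated (Remark~\ref{rem:gap}). We prove a new converse, which needs no assumption on the chi-squared distance.

Several of our tools come from earlier work. Channel prefixing and the sum identity in the converse are due to Csisz\'ar and K\"orner \cite{ck}, and prefixing has been used for stealth and covertness at positive rates \cite{hk,zw}. Rate-limited randomness for secrecy was studied in \cite{wo,bk}, and our two-layer resolvability bound follows Watanabe and Oohama \cite{wo}. Auxiliary symbols of vanishing probability were used by Steinberg and Wigger \cite{sw1,sw2} for covert broadcast channels with unlimited keys. Multiplexing and successive decoding are as in \cite{bsw}, and the decoupling of the covert users in the converse builds on \cite{ab}.

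Our contributions are the following.
\begin{itemize}
\item We bound the region of message, key, and local-randomness rates from both sides, and determine it exactly in several cases (Theorem~\ref{th:main}). These include the DMC, the MAC with only covert users, and the mixed MAC with deterministic encoders.
\item We find the exact condition for covert communication at zero key rate when the non-covert users operate below capacity (Corollary~\ref{cor:keyless}).
\item We determine which scaling exponents occur (Theorem~\ref{th:exp}). The exponent $2/3$ is not among them.
\item We disprove the natural conjecture that the inner bound, or its extension to any fixed number of letters, is always exact (Theorem~\ref{th:multi}). Outside the cases of Theorem~\ref{th:main}, the capacity region remains open.
\end{itemize}

\emph{Notation}: Logarithms are natural, $[n]=\{1,\dots,n\}$, and $0\cdot\infty=0$. For vectors, $|\cdot|$ is the $\ell_1$-norm and inequalities are componentwise. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

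\emph{Paper Outline}: Section~\ref{sec:setup} describes the model, and Section~\ref{sec:results} gives the coding scheme and the main results. Section~\ref{sec:ext} treats scaling exponents and multi-letter schemes. Section~\ref{sec:concl} concludes, and the longer proofs follow in the appendices.

\section{The Mixed Covert/Non-Covert MAC: Setup}\label{sec:setup}
There are $L\ge1$ covert users and $L'\ge0$ non-covert users, and all alphabets are finite. Covert user $\ell$ has input $X_\ell\in\mathcal X_\ell$, where $\mathcal X_\ell$ contains the off-symbol $0$ and at least one other symbol. The non-covert inputs form a tuple $U\in\mathcal U=\mathcal U_1\times\dots\times\mathcal U_{L'}$. A memoryless channel maps $(X_1,\dots,X_L,U)$ to the receiver's output $Y$ and the warden's output $Z$. The three-user model of \cite{bsw} has $L=2$, $L'=1$, and binary covert inputs.

Covert user $\ell$ holds a message $W_\ell\in[\sM_\ell]$, a key $S_\ell\in[\sK_\ell]$ shared with the receiver, and local randomness $G_\ell\in[\sG_\ell]$. Non-covert user $j$ maps a message $W'_j\in[\sM'_j]$ to a codeword of length $n$. All these variables are uniform and independent.

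Under $\mathcal H=0$, the covert users send $0^n$, and the receiver decodes $W'=(W'_j)_j$. Under $\mathcal H=1$, covert user $\ell$ sends a function $X_\ell^n$ of $(W_\ell,S_\ell,G_\ell)$, and the receiver decodes all messages. The receiver knows $\mathcal H$, and $P_{e,\mathcal H}$ is its average error probability. The warden knows $W'$. Let $\delta(w')$ be the divergence of the law of $Z^n$ under $\mathcal H=1$ from its law under $\mathcal H=0$, given $W'=w'$. Covertness is measured by $\bar\delta\triangleq\E[\delta(W')]$.

\section{The Mixed Covert/Non-Covert MAC: Results}\label{sec:results}
A \emph{soft symbol} of user $\ell$ is a pmf on $\mathcal X_\ell$, written as the vector $v=(v(x))_{x\ne0}$. Thus $|v|$ is the probability of a non-zero input, and an ordinary symbol $x\neq0$ is a unit vector. Let $\mathcal V_\ell$ be the set of soft symbols and $\mathcal V=\prod_\ell\mathcal V_\ell$. For $\alpha\in\mathcal V$, let $P_{\alpha,u}$ and $Q_{\alpha,u}$ be the laws of $Y$ and $Z$ when $U=u$ and the $X_\ell\sim\alpha_\ell$ are independent. We identify $v\in\mathcal V_\ell$ with the element of $\mathcal V$ in which all other users are silent.

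Throughout, we assume that for all $u$ and $\ell$,
\begin{align}
&P_{v,u}\ll P_{0,u}\quad\text{and}\quad Q_{v,u}\ll Q_{0,u}, && v\in\mathcal V_\ell,\tag{A1}\\
&Q_{\alpha,u}\ne Q_{0,u}, && \alpha\in\mathcal V\setminus\{0\}.\tag{A2}
\end{align}
Condition (A1) is the absolute-continuity assumption of \cite{bsw}. Condition (A2) is assumed in \cite{ab} and used implicitly in the converse of \cite{bsw}. If it fails, the covert users can be active a constant fraction of the time at no cost, which leads to a positive-rate problem that we do not treat.

\subsection{Useful Definitions}
For $v\in\mathcal V_\ell$, $\alpha\in\mathcal V$, and a pmf $p$ on $\mathcal U$, set
\begin{gather*}
\D_Y(v,u)\triangleq\D(P_{v,u}\|P_{0,u}),\qquad \D_Z(v,u)\triangleq\D(Q_{v,u}\|Q_{0,u}),\\
F_u(\alpha)\triangleq\D(Q_{\alpha,u}\|Q_{0,u}),\qquad F_p\triangleq\textstyle\sum_up(u)F_u .
\end{gather*}

\begin{lemma}\label{lem:cost}
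There is a rational $m\ge1$ such that $\min\{F_u(\alpha):u\in\mathcal U,\ |\alpha|=\tau\}=\Theta(\tau^{2m})$ as $\tau\downarrow0$. For nonnegative vectors $\rho=(\rho_\ell(x))_{\ell,\,x\ne0}$, define
\begin{equation}
\Phi_p(\rho)\triangleq\liminf_{\tau\downarrow0,\ \rho'\to\rho,\ \rho'\ge0}\ \tau^{-2m}F_p(\tau\rho').
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $F_p(\alpha)\ge c|\alpha|^{2m}$ and $\Phi_p(\rho)\ge c|\rho|^{2m}$, with $c$ depending only on the channel.
\item[(ii)] $\Phi_p$ is homogeneous of degree $2m$, and $\Phi_p(\rho)<\infty$ for some point mass $p$ and some $\rho\ne0$.
\item[(iii)] If $\Phi_p(\rho)<\infty$, there are vectors $\rho(\tau)\to\rho$ with $\tau^{-2m}F_p(\tau\rho(\tau))\to\Phi_p(\rho)$ as $\tau\downarrow0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:cost}.\end{IEEEproof}

Given a sequence of budgets $\delta_n>0$, put
\begin{equation}
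\theta\triangleq1-\frac1{2m},\qquad \tau_n\triangleq(\delta_n/n)^{1/(2m)},\qquad N_n\triangleq n\tau_n=n^\theta\delta_n^{1-\theta}.
\end{equation}
We fix any such sequence with $\delta_n=o(n)$ and $N_n/\log n\to\infty$. Constant and slowly vanishing budgets both qualify.

To recover the familiar case, let $\zeta_u(\rho)=\sum_{\ell,x}\rho_\ell(x)(Q_{x,u}-Q_{0,u})$ and $\|f\|_p^2=\sum_up(u)\sum_zf_u(z)^2/Q_{0,u}(z)$. Suppose that $Q_{\alpha,u}\ll Q_{0,u}$ for all $\alpha,u$ and that $\zeta_u(\rho)\ne0$ for all $u$ and $\rho\neq0$. A Taylor expansion then gives
\begin{equation}\label{eq:regular}
m=1,\qquad N_n=\sqrt{n\delta_n},\qquad \Phi_p(\rho)=\tfrac12\|\zeta(\rho)\|_p^2 .
\end{equation}

\begin{definition}
A \emph{design} consists of a finite random variable $T$ and, for each \emph{phase} $t$ in its support, a product pmf $p_t$ on $\mathcal U$, a vector $\rho_t=(\rho_{\ell,t})_\ell\ge0$, and finitely supported nonnegative weights $\nu_{\ell,t,u}$ on $\mathcal V_\ell\setminus\{0\}$, such that
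\begin{equation}\label{eq:design}
\E[\Phi_{p_T}(\rho_T)]\le1,\qquad \sum_v\nu_{\ell,t,u}(v)\,v\le\rho_{\ell,t}\quad\text{for all }\ell,t,u.
\end{equation}
The design is \emph{blind} if $\nu_{\ell,t,u}=\nu_{\ell,t}$ does not depend on $u$.
\end{definition}

By Lemma~\ref{lem:cost}(i), $\E|\rho_T|^2\le C$ for all designs. With $U\sim p_T$ given $T$, define
\begin{equation}
A^Y_\ell\triangleq\E\Big[\sum_v\nu_{\ell,T,U}(v)\D_Y(v,U)\Big],\qquad
B^Y_\ell\triangleq\E\Big[\sum_{x\ne0}\rho_{\ell,T}(x)\D_Y(x,U)\Big],
\end{equation}
and define $A^Z_\ell,B^Z_\ell$ in the same way from $\D_Z$. For $\mathcal J\subseteq[L']$, let $I_{\mathcal J}(p)$ be $\I(U_{\mathcal J};Y|U_{\mathcal J^c})$ computed with $U\sim p$ and silent covert users.

\subsection{The Coding Scheme}\label{sec:scheme}
Fix $\epsilon>0$ and a blind design with $\E[\Phi_{p_T}(\rho_T)]<1$ and $\sum_v\nu_{\ell,t}(v)v\le(1-\epsilon)\rho_{\ell,t}$. Write $\tau=\tau_n$, and let $\alpha_t=\tau\rho_t(\tau)$ with $\rho_t(\tau)$ from Lemma~\ref{lem:cost}(iii).

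In phase $t$, let the random soft symbol $V_\ell$ equal $v$ with probability $\tau\nu_{\ell,t}(v)$. We call these values \emph{pulses}. With the remaining probability, $V_\ell$ equals a \emph{background} symbol $b_{\ell,t}$, chosen so that $\E[V_\ell]=\alpha_{\ell,t}$. For large $n$, this is a valid soft symbol with $|b_{\ell,t}|=O(\tau)$. Let $\sP_t$ be the law under which $U\sim p_t$ and the pairs $(V_\ell,X_\ell)$ are independent, $X_\ell\sim V_\ell$ given $V_\ell$, and $(Y,Z)$ are the channel outputs.

\noindent\underline{\textit{Codebook generation:}}
Fix a sequence $t^n$ whose type tends to the law of $T$. All entries at time $i$ are drawn according to $\sP_{t_i}$, independently over $i$.
\begin{itemize}
\item Non-covert user $j$ draws $\sM'_j$ independent codewords.
\item Covert user $\ell$ draws $\sM_\ell\sK_\ell$ independent sequences $V_\ell^n(w,s)$. For each of them, it draws $\sG_\ell$ conditionally independent input sequences $X_\ell^n(w,s,\cdot)$.
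\end{itemize}

\noindent\underline{\textit{Encoding and decoding:}}
Under $\mathcal H=1$, user $\ell$ sends $X_\ell^n(W_\ell,S_\ell,G_\ell)$. The receiver first seeks the unique $w'$ for which the joint type of $(t^n,U^n(w'),Y^n)$ is within a small fixed distance of $P_T(t)p_t(u)P_{0,u}(y)$. Under $\mathcal H=1$, for each $\ell$ with $\sM_\ell>1$, it then seeks the unique $w$ such that
\begin{equation}\label{eq:dec}
\sum_{i=1}^n\log\frac{\sP_{t_i}(Y_i|V_{\ell,i}(w,S_\ell),U_i)}{\sP_{t_i}(Y_i|U_i)}>\gamma_\ell\triangleq\frac{\log\sM_\ell+N_nA^Y_\ell}2 .
\end{equation}
The index $G_\ell$ is never decoded.

\subsection{Main Results}
\begin{theorem}\label{th:code}
Fix $\epsilon$ and a design as in Section~\ref{sec:scheme}. Let $R_j\ge0$ satisfy $\sum_{j\in\mathcal J}R_j\le(1-\epsilon)\E[I_{\mathcal J}(p_T)]$ for all $\mathcal J$. For each $\ell$, let $r_\ell,k_\ell,g_\ell\ge0$ satisfy
\begin{equation}\label{eq:strict}
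r_\ell<A^Y_\ell\ \text{ or }\ r_\ell=0,\qquad r_\ell+k_\ell>A^Z_\ell,\qquad r_\ell+k_\ell+g_\ell>B^Z_\ell .
\end{equation}
Then there are codes with $\sM_\ell=\lceil e^{r_\ell N_n}\rceil$, $\sK_\ell=\lceil e^{k_\ell N_n}\rceil$, $\sG_\ell=\lceil e^{g_\ell N_n}\rceil$, and $\sM'_j=\lceil e^{nR_j}\rceil$, such that $P_{e,0},P_{e,1}\to0$ and $\bar\delta\le\delta_n$ for large $n$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:code}.\end{IEEEproof}

\begin{definition}
A nonnegative tuple $(r,k,g,R)$ is achievable if there are codes with $P_{e,0},P_{e,1}\to0$, with $\bar\delta\le\delta_n$ for large $n$, and with
\[
\liminf_n\frac{\log\sM_\ell}{N_n}\ge r_\ell,\quad
\limsup_n\frac{\log\sK_\ell}{N_n}\le k_\ell,\quad
\limsup_n\frac{\log\sG_\ell}{N_n}\le g_\ell,\quad
\liminf_n\frac{\log\sM'_j}{n}\ge R_j
\]
for all $\ell,j$. The capacity region $\mathcal C$ is the closure of the set of achievable tuples.
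\end{definition}

Let $\Rout$ be the closure of the set of nonnegative tuples that, for some design, satisfy
\begin{subequations}\label{eq:region}
\begin{align}
r_\ell\le A^Y_\ell,\qquad k_\ell&\ge A^Z_\ell-A^Y_\ell,\qquad k_\ell+g_\ell\ge B^Z_\ell-A^Y_\ell,&&\ell\in[L],\\
\textstyle\sum_{j\in\mathcal J}R_j&\le\E[I_{\mathcal J}(p_T)],&&\mathcal J\subseteq[L'].\label{eq:mac}
\end{align}
\end{subequations}
Define $\Rin$ in the same way, using blind designs only. Let $k_\ell^\star<\infty$ be the supremum of $B^Z_\ell-B^Y_\ell$ over all designs.

\begin{theorem}\label{th:main}
We have $\Rin\subseteq\mathcal C\subseteq\Rout$. Moreover, a tuple lies in $\mathcal C$ if, and only if, it lies in $\Rin$, provided that one of the following holds:
\begin{enumerate}
\item[(a)] $R=0$, which is automatic when there are no non-covert users;
\item[(b)] every covert user has $g_\ell=0$ or $k_\ell\ge k_\ell^\star$;
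\item[(c)] $\sum_jR_j=\log|\mathcal U|$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

By Carath\'eodory's theorem, both regions are exhausted by designs with $3L+2^{L'}+1$ phases and $|\mathcal X_\ell|+1$ atoms in each $\nu_{\ell,t,u}$.

\begin{remark}[Comparison with \cite{bsw}]\label{rem:gap}
In the case \eqref{eq:regular}, the region of \cite[Theorem~2]{bsw} is obtained from $\Rin$ by leaving $g$ free and letting $\nu_{\ell,t}$ be a single atom of weight $\beta_\ell\rho_{\ell,t}$ at $v=1$. Example~\ref{ex:key} shows that this restriction loses rate. The key bound in \cite[Appendix~D]{bsw} uses that the average divergence conditioned on the local randomness is at most the unconditioned one. Convexity gives the opposite inequality. For deterministic encoders the two are equal.
\end{remark}

\begin{remark}
In \cite{bsw}, rates are normalized by $\sqrt{n\bar\delta}$, and $\delta(w')$ must vanish for every $w'$. For $m=L'=1$ and $\delta_n\to0$, our codes can be adapted to both conventions. First delete the messages with $\delta(w')>\sqrt{\delta_n}$, which form a vanishing fraction. Then append one channel use in which a covert user sends an independent random symbol, tuned so that $\bar\delta/\delta_n\to1$.
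\end{remark}

\begin{corollary}[A Single Covert User]
Consider a binary-input DMC with unlimited local randomness, and let $\chi^2=\sum_z(Q_1(z)-Q_0(z))^2/Q_0(z)$. The capacity region is the closure of the set of pairs $(r,k)\ge0$ for which some weights $\nu$ on $(0,1]$ satisfy
\[
\sum_v\nu(v)v\le\sqrt{2/\chi^2},\qquad r\le\sum_v\nu(v)\D_Y(v),\qquad k\ge\sum_v\nu(v)\big(\D_Z(v)-\D_Y(v)\big).
\]
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{th:main}(a). Since $\Phi(\rho)=\chi^2\rho^2/2$ is convex, the phases can be averaged into one.
\end{IEEEproof}

\begin{corollary}[Deterministic Encoders]\label{cor:det}
If all $\sG_\ell=1$, the capacity region is the closure of the set of tuples $(r,k,R)\ge0$ that, for some design, satisfy \eqref{eq:mac} and
\begin{equation}\label{eq:det}
r_\ell\le B^Y_\ell,\qquad k_\ell\ge B^Z_\ell-B^Y_\ell,\qquad\ell\in[L].
\end{equation}
\end{corollary}
\begin{IEEEproof}See case (b) in Appendix~\ref{app:main}.\end{IEEEproof}

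\begin{corollary}[Zero Key Rate]\label{cor:keyless}
Let $m=1$. Suppose that, for some $\eta>0$, $(1+\eta)R$ is achievable when the covert users are silent. Then $\mathcal C$ contains a tuple with non-covert rates $R$, $k_\ell=0$, and $r_\ell>0$ if, and only if, $\D_Y(v,u)\ge\D_Z(v,u)$ for some $u$ and some $v\in\mathcal V_\ell\setminus\{0\}$.
\end{corollary}
\begin{IEEEproof}
Given such a pair, $\D_Y(v,u)>0$ by (A2). Reserve a phase of probability $\eta/(1+\eta)$ in which $U=u$ and user $\ell$ sends the pulse $v$ with small weight. Keep the covert users silent otherwise.

If no such pair exists, then for each $\epsilon>0$ there is $C_\epsilon$ with $\D_Y\le\epsilon|v|+C_\epsilon(\D_Z-\D_Y)$. For small $|v|$ this follows from $\D_Y=O(|v|^2)$, and elsewhere from compactness. Hence $r_\ell\le C\epsilon+C_\epsilon k_\ell$ on $\Rout$, so $k_\ell=0$ forces $r_\ell=0$.
\end{IEEEproof}

\subsection{A Numerical Example}
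\begin{example}\label{ex:key}
Take two binary covert users and one binary non-covert user. Let $Y=(Y_1,Y_2,U)$ and $Z=(Z_1,Z_2)$, where the $Y_\ell$ and $Z_\ell$ are conditionally independent bits with
\[
\Pr[Y_\ell=1|X_\ell=x]=0.01+0.24x,\qquad\Pr[Z_\ell=1|X_\ell=x]=0.5+0.5x .
\]
This channel meets all assumptions of \cite{bsw}, and $\Phi_p(\rho)=(\rho_1^2+\rho_2^2)/2$. The divergences are
\[
\D_Y(1)\approx0.5965<\D_Z(1)\approx0.6931,\qquad \D_Y(0.9)\approx0.5141>\D_Z(0.9)\approx0.4946 .
\]
By the first inequality, the region of \cite[Theorem~2]{bsw} has $r_1=r_2=0$ when $k_1=k_2=0$. Now apply Theorem~\ref{th:code} with $\rho_1,\rho_2$ close to $1$ and the single pulse $v=0.9$. Since $\D_Y(0.9)/0.9>0.571$, it gives $r_1=r_2=0.571$ with $\sK_1=\sK_2=1$, at any $R<\log2$. With unlimited keys, the largest symmetric rate is $\D_Y(1)\approx0.5965$.
\end{example}

\section{Extensions}\label{sec:ext}
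\subsection{The Possible Scaling Laws}
\begin{theorem}\label{th:exp}
If $P_{x,u}\ne P_{0,u}$ for all $u$ and all non-zero symbols $x$, then the largest covert sum-rate in $\mathcal C$ is positive and finite. The optimal throughput is thus of exact order $n^\theta\delta_n^{1-\theta}$. Over all channels satisfying (A1) and (A2), the set of values of $\theta$ is
\[
\big\{\tfrac12,\tfrac34\big\}\cup\Big(\mathbb Q\cap\big[\tfrac56,1\big)\Big).
\]
Each value occurs with binary covert inputs, no non-covert users, and a receiver as above.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:exp}.\end{IEEEproof}

For two binary covert users, the regions can be made explicit also when \eqref{eq:regular} fails. Assume $Q_{\alpha,u}\ll Q_{0,u}$ for all $\alpha,u$, and write
\[
Q_{\alpha,u}-Q_{0,u}=\alpha_1\xi_{1,u}+\alpha_2\xi_{2,u}+\alpha_1\alpha_2\xi_{12,u}.
\]

\begin{corollary}[An $n^{3/4}$ Law]
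Suppose that $\zeta_u(\rho)=0$ for some $u$ and $\rho\ne0$. Then Theorem~\ref{th:main} holds with $N_n=n^{3/4}\delta_n^{1/4}$ and
\[
\Phi_p(\rho)=\begin{cases}\frac12\rho_1^2\rho_2^2\,\min_{\lambda\in\mathbb R}\|\xi_{12}+\lambda\xi_1\|_p^2,&\|\zeta(\rho)\|_p=0,\\ \infty,&\text{otherwise.}\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
For each such $u$, (A2) gives $\xi_{2,u}=-\kappa\xi_{1,u}\neq0$ with $\kappa>0$. If $\xi_{12,u}=\lambda\xi_{1,u}$, a small positive solution of $\alpha_1-\kappa\alpha_2+\lambda\alpha_1\alpha_2=0$ would violate (A2). So $\sqrt{F_u(\alpha)}$ is of order $|\alpha_1-\kappa\alpha_2|+\alpha_1\alpha_2$. For the other $u$ it is of order $|\alpha|$, and hence $m=2$.

Now $\tau^{-4}F_p(\tau\rho')=(\frac12+o(1))\|\tau^{-1}\zeta(\rho')+\rho'_1\rho'_2\xi_{12}\|_p^2$, which diverges unless $\|\zeta(\rho)\|_p=0$. In that case, for $\rho\ne0$, both $\rho_\ell$ are positive and $\tau^{-1}\zeta(\rho')$ is a multiple of $\xi_1$ on the support of $p$. The choice $\rho'=\rho+(\lambda\tau,0)$ produces any multiple $\lambda$.
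\end{IEEEproof}

\begin{example}
Let $Z$ consist of two conditionally independent bits with means $\frac12+\frac14(x_1-x_2)$ and $\frac12+\frac14x_1x_2$. Then $\xi_2=-\xi_1$, $\xi_{12}$ is orthogonal to $\xi_1$, and $\|\xi_{12}\|^2=\frac14$. Hence $\Phi(\rho,\rho)=\rho^4/8$, and $\Phi$ is infinite off the diagonal. With long keys, each user can send $(8^{1/4}\D_Y(1)+o(1))\,n^{3/4}\delta_n^{1/4}$ nats simultaneously with the other, and no more. Either user alone obeys the square-root law.
\end{example}

\subsection{Multi-Letter Schemes}
The covert users do not know $U$, so one may expect $\mathcal C=\Rin$ in general. This is false, because they can exploit correlations between the symbols of a non-covert codeword.

For $L=1$, the channel formed by $d$ consecutive uses again satisfies (A1) and (A2), and it has $m=1$. Let $\Rin^{(d)}$ be its inner bound, with $r,k,g$ divided by $\sqrt d$ and $R$ by $d$. Then $\Rin^{(d)}\subseteq\mathcal C$. Part (a) below resembles a phenomenon known for quantum capacity \cite{cubitt}.

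\begin{theorem}\label{th:multi}
Consider one binary covert user and one non-covert user. Let $\mathcal S$ be the set of tuples with $r>0$, $k=0$, and $R=\log2$.
\begin{enumerate}
\item[(a)] For every $d_0$, there is a channel with $|\mathcal U|=4$ such that $\mathcal S$ meets $\mathcal C$ but meets no $\Rin^{(d)}$ with $d\le d_0$.
\item[(b)] There is a channel with $|\mathcal U|=2$ such that $\mathcal S$ meets $\Rout$ but not $\mathcal C$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:multi}.\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
Local randomness can replace some or all of the secret key in covert communication. We determined the exact tradeoff for the MAC with only covert users, and for the mixed MAC in the cases of Theorem~\ref{th:main}. The same formulas hold for every scaling exponent.

We did not determine the region when non-covert users send data below full rate and some covert user has both local randomness and a short key. Theorem~\ref{th:multi} shows that neither of our bounds is the answer there. It is open whether the closure of $\bigcup_d\Rin^{(d)}$ is.

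\appendices

\section{Proof of Lemma~\ref{lem:cost}}\label{app:cost}
We use two facts from real algebraic geometry \cite{bcr,vdm}. First, a set defined from real polynomial inequalities by Boolean operations and quantifiers is semi-algebraic, and a semi-algebraic subset of $\mathbb R$ is a finite union of points and intervals. Second, a positive semi-algebraic function on $(0,1)$ equals $(c+o(1))\tau^q$ as $\tau\downarrow0$, for some $c>0$ and rational $q$.

Let $\tilde F_u(\alpha)=\frac12\chi^2(Q_{\alpha,u}\|Q_{0,u})$. Both $F_u$ and $\tilde F_u$ are finite exactly on the compact semi-algebraic set $\{\alpha:Q_{\alpha,u}\ll Q_{0,u}\}$. On this set, $F_u$ is continuous and $\tilde F_u$ is a polynomial. Expanding $(1+x)\log(1+x)-x$ shows that $F_u=(1+O(|\alpha|))\tilde F_u$ there.

The minimum of $\tilde F_u(\alpha)$ over $u$ and $|\alpha|=\tau$ is semi-algebraic in $\tau$. It is positive by (A2) and $O(\tau^2)$ by (A1). This gives $m$, which is a \L ojasiewicz exponent. Part (i) follows, using compactness and (A2) away from the origin. In (ii), homogeneity follows by rescaling $\tau$. For finiteness, take minimizers $(u,\alpha)$ along a sequence $\tau\downarrow0$ on which $u$ is constant and $\alpha/\tau$ converges.

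For (iii), fix $\eta>0$ and consider the set of $\tau>0$ for which some $\rho'\ge0$ satisfies
\[
|\rho'-\rho|<\eta,\qquad \textstyle\sum_up(u)\tilde F_u(\tau\rho')<(\Phi_p(\rho)+\eta)\tau^{2m}.
\]
This set is semi-algebraic and accumulates at $0$, so it contains an interval $(0,\tau_\eta)$. Now let $\eta$ tend to $0$ slowly with $\tau$.

\section{Proof of Theorem~\ref{th:code}}\label{app:code}
Write $N=N_n$. Averaged over the codebooks, the transmitted symbols and the outputs have the product law $\prod_i\sP_{t_i}$ under $\mathcal H=1$.

\subsection{Analysis of the Error Probability}
Under either hypothesis, the joint type of $(t^n,U^n,Y^n)$ converges in probability to $P_T(t)p_t(u)P_{0,u}(y)$, because $\alpha_t\to0$. Consider a candidate $w'$ that is wrong exactly in the components $\mathcal J$. Its wrong codewords are independent of the rest, so it passes the test with probability at most $e^{-n(\E[I_{\mathcal J}(p_T)]-\eta)}$. Here $\eta$ tends to zero with the tolerance of the test. As for the ordinary MAC \cite[Ch.~4]{egk}, the union bound shows that $W'$ is decoded reliably.

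It remains to analyze \eqref{eq:dec} with the true $U^n$, for $r_\ell>0$. A wrong message passes with probability at most $e^{-\gamma_\ell}$ by Markov's inequality, and $\sM_\ell e^{-\gamma_\ell}\to0$. Let $\imath_i$ be the $i$th summand in \eqref{eq:dec} for the true message, and fix $0<\lambda\le\frac12$. Then
\[
\E[e^{-\lambda\imath_i}|V_{\ell,i}=v,U_i=u]=\sum_y\sP_{t_i}(y|v,u)^{1-\lambda}\sP_{t_i}(y|u)^\lambda .
\]
For the background symbol, we bound this by $1$ using H\"older's inequality. For a pulse, it tends to $\sum_yP_{v,u}(y)^{1-\lambda}P_{0,u}(y)^\lambda$, which equals $1-\lambda\D_Y(v,u)+O(\lambda^2)$ by (A1). Hence
\[
\Pr\Big[\sum_i\imath_i\le\gamma_\ell\Big]\le\exp\Big(\lambda\gamma_\ell-\lambda N\big(A^Y_\ell-C\lambda-o(1)\big)\Big).
\]
For small fixed $\lambda$, this vanishes because $r_\ell<A^Y_\ell$.

\subsection{Resolvability Analysis}
Let $\widehat Q^{(\ell)}$ be the law of $Z^n$, given $U^n$ and the codebooks, when users $1,\dots,\ell$ use their codebooks and the other covert users send independent symbols with laws $\alpha_{t_i}$. Then $\widehat Q^{(L)}$ is the true law, and $\widehat Q^{(0)}=\prod_iQ_{\alpha_{t_i},U_i}$.

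Fix $\ell$, and let $E=(X_{-\ell},U)$ collect all inputs except $X_\ell$. By convexity, the expected variational distance between $\widehat Q^{(\ell)}$ and $\widehat Q^{(\ell-1)}$ can only grow if both laws are conditioned on $E^n$. Averaged over the other codebooks, $E^n$ is memoryless and independent of codebook $\ell$. Let $D_\ell$ be the expected divergence between the two conditioned laws, and put
\[
\jmath_i=\log\frac{\sP_{t_i}(Z_i|V_{\ell,i},E_i)}{\sP_{t_i}(Z_i|E_i)},\qquad
\jmath'_i=\log\frac{\sP_{t_i}(Z_i|X_{\ell,i},E_i)}{\sP_{t_i}(Z_i|E_i)} .
\]
Apply Jensen's inequality to the expectation over all codewords except the transmitted one. Separating the codewords with a different $(w,s)$, those with the same $(w,s)$, and the transmitted one gives
\begin{equation}\label{eq:res}
D_\ell\le\E\log\Big(1+\frac{e^{\sum_i\jmath_i}}{\sM_\ell\sK_\ell}+\frac{e^{\sum_i\jmath'_i}}{\sM_\ell\sK_\ell\sG_\ell}\Big)
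\le\frac1\lambda\bigg(\frac{\prod_i\E e^{\lambda\jmath_i}}{(\sM_\ell\sK_\ell)^\lambda}+\frac{\prod_i\E e^{\lambda\jmath'_i}}{(\sM_\ell\sK_\ell\sG_\ell)^\lambda}\bigg).
\end{equation}
The last step uses $\log(1+x+y)\le(x^\lambda+y^\lambda)/\lambda$.

For $t=t_i$, we have
\begin{equation}\label{eq:mgf}
\E[e^{\lambda\jmath_i}|E_i=e]=\sum_v\sP_t(v)\sum_z\sP_t(z|v,e)^{1+\lambda}\sP_t(z|e)^{-\lambda}.
\end{equation}
Since $\sP_t(z|e)\ge\sP_t(v)\sP_t(z|v,e)$, this is at most $\sum_v\sP_t(v)^{1-\lambda}=1+o(1)$. We use this bound when $X_{-\ell,i}\ne0$, an event of probability $O(\tau)$.

Now let $e=(0,u)$. For a pulse, the inner sum in \eqref{eq:mgf} tends to
\[
\textstyle\sum_zQ_{v,u}(z)^{1+\lambda}Q_{0,u}(z)^{-\lambda}=1+\lambda\D_Z(v,u)+O(\lambda^2).
\]
For the background symbol, it is $1+O(\tau^2)$, because the likelihood ratio is $1+O(\tau)$ and has mean one. Altogether,
\[
\textstyle\prod_i\E e^{\lambda\jmath_i}\le\exp\big(\lambda N(A^Z_\ell+C\lambda+o(1))\big).
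\]
The same computation applies to $\jmath'_i$, with the non-zero symbols as pulses and $0$ as background, and gives $B^Z_\ell$ in place of $A^Z_\ell$. By \eqref{eq:strict} and \eqref{eq:res}, a small $\lambda$ yields $D_\ell\le e^{-cN}$ for large $n$.

Let $\Delta$ be the variational distance between $\widehat Q^{(L)}$ and $\widehat Q^{(0)}$. Pinsker's inequality and the triangle inequality give $\E\Delta\le e^{-cN}$.

\subsection{Concluding the Proof}
Almost surely, every joint input that the code uses at time $i$ has positive probability under $\sP_{t_i}$. Since $F_{p_t}(\alpha_t)<\infty$, both $\widehat Q^{(L)}$ and $\widehat Q^{(0)}$ are absolutely continuous with respect to $\prod_iQ_{0,U_i}$.

The logarithm of this reference pmf is $O(n)$ on its support. By Fano's inequality for a maximal coupling, the entropies of the two laws differ by at most $n\Delta\log|\mathcal Z|+2\sqrt\Delta$. Their divergences from the reference therefore differ by at most $Cn\sqrt\Delta$, and
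\[
\E\bar\delta\le\sum_iF_{p_{t_i}}(\alpha_{t_i})+Cne^{-cN}=\delta_n\big(\E[\Phi_{p_T}(\rho_T)]+o(1)\big).
\]
Here we used $N/\log n\to\infty$ and $\delta_n=n(N/n)^{2m}\ge n^{1-2m}$.

By Markov's inequality, the event $\{\bar\delta\le\delta_n\}$ has probability bounded away from zero. Conditioned on it, the expectation of $P_{e,0}+P_{e,1}$ still vanishes. So a suitable code exists.

\section{Proof of Theorem~\ref{th:main}}\label{app:main}
\subsection{Achievability}
Let a tuple satisfy \eqref{eq:region} for a blind design. Multiply $\rho_t$ and $R$ by $1-\epsilon$, and $\nu_{\ell,t}$ by $(1-\epsilon)^2$. Replace $r_\ell$ by $(1-\epsilon)^3$ times the original $A^Y_\ell$, and increase $k_\ell$ by $C\epsilon$. For large enough $C$, Theorem~\ref{th:code} applies with $g$ unchanged. Letting $\epsilon\downarrow0$ gives $\Rin\subseteq\mathcal C$.

\subsection{An Auxiliary Lemma}
\begin{lemma}\label{lem:local}
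The following statements hold for $Y$ and likewise for $Z$, with constants depending only on the channel.
\begin{enumerate}
\item[(i)] $\D_Y(v,u)\le C|v|^2$, and $|\D_Y(v,u)-\D_Y(v',u)|\le C\sqrt{|v|\,|v-v'|}$ for $0\le v'\le v$.
\item[(ii)] Let $U\sim p$ and the $X_\ell\sim\alpha_\ell$ be independent, and let $E=(X_{-\ell},U)$. Let $V$ be a finitely valued random soft symbol such that $X_\ell\sim V$ given $(V,E)$, and $V\to(X_\ell,E)\to Y$ is a Markov chain. Let $\pi_u$ be the law of $V$ given $E=(0,u)$, or the point mass at $\alpha_\ell$ if this event is null. Then $\pi_u$ has mean $\alpha_\ell$, and
\[
\I(V;Y|E)=\sum_{u,v}p(u)\pi_u(v)\D_Y(v,u)+O(|\alpha|^{3/2})=O(|\alpha|).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The first bound in (i) follows from $\D\le\chi^2$. The difference is thus at most $C|v|^2$. It is also at most $C|v-v'|^{2/3}$, by the H\"older continuity of $x\log x$. Take the geometric mean of these bounds with weights $\frac14$ and $\frac34$.

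In (ii), the mean is $\alpha_\ell$ because $X_\ell$ and $E$ are independent. So the displayed sum is $O(|\alpha|)$ by (i). Next,
\[
\I(V;Y|E=(0,u))=\textstyle\sum_v\pi_u(v)\D_Y(v,u)-\D_Y(\alpha_\ell,u),
\]
and the last term is $O(|\alpha|^2)$. The event $X_{-\ell}\ne0$ has probability at most $|\alpha|$. On it, the conditional mutual information is at most $\HH(X_\ell)=O(|\alpha|^{1/2})$.
\end{IEEEproof}

\subsection{Converse: Bounds on the Message and Key Sizes}
Consider codes that achieve $(r,k,g,R)$, and write $N=N_n$ and $\tau=\tau_n$. Under $\mathcal H=1$, let $\alpha_i=(\alpha_{\ell,i})_\ell$ and $p_i$ be the laws of the inputs at time $i$. Divergence from a product law is superadditive, so
\begin{equation}\label{eq:budget}
\textstyle\sum_iF_{p_i}(\alpha_i)\le\bar\delta\le\delta_n=n\tau^{2m}.
\end{equation}
Lemma~\ref{lem:cost}(i) and Jensen's inequality give $\sum_i|\alpha_i|^q\le Cn\tau^q$ for $1\le q\le2$. In particular, $\delta_n$ and $\sum_i|\alpha_i|^{3/2}$ are $o(N)$.

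Let $E_\ell=(X_{-\ell},U)$ and $B_\ell=N^{-1}\sum_{i,u,x}p_i(u)\alpha_{\ell,i}(x)\D_Z(x,u)$. Lemma~\ref{lem:local}(ii) with $V=X_{\ell,i}$ gives
\begin{equation}\label{eq:up}
\I(X_\ell^n;Z^n|E_\ell^n)\le\sum_i\I(X_{\ell,i};Z_i|E_{\ell,i})=NB_\ell+o(N).
\end{equation}
On the other hand, with $X=(X_1,\dots,X_L)$, the independence of the users gives
\begin{align*}
\sum_\ell\I(X_\ell^n;Z^n|E_\ell^n)\ge\I(X^n;Z^n|U^n)
&=\sum_i\E\big[F_{U_i}(X_{1,i},\dots,X_{L,i})\big]-\bar\delta\\
&\ge N\sum_\ell B_\ell-o(N).
\end{align*}
The last step keeps only the inputs with one active user, at a loss of $O(\sum_i|\alpha_i|^2)$. Hence \eqref{eq:up} is tight up to $o(N)$ for every $\ell$.

Fix $\ell$, and write $E=E_\ell$ and $J=(W_\ell,S_\ell)$. Given $E^n$, the other keys are independent of $(J,Y^n)$. Fano's inequality therefore gives
\[
(1-P_{e,1})\log\sM_\ell-\log2\le\I(J;Y^n|E^n)\le\textstyle\sum_i\I(X_{\ell,i};Y_i|E_i)=O(N).
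\]
Together with $\HH(J)=\log(\sM_\ell\sK_\ell)$, we have shown that
\begin{subequations}\label{eq:three}
\begin{align}
\I(X_\ell^n;Z^n|E^n)&=NB_\ell+o(N),\label{eq:c1}\\
\I(J;Y^n|E^n)&\ge\log\sM_\ell-o(N),\\
\I(J;Z^n|E^n)&\le\log(\sM_\ell\sK_\ell).
\end{align}
\end{subequations}

\subsection{Converse: Single-Letterization}
By \eqref{eq:c1} and the equality in \eqref{eq:up}, the warden's outputs are nearly independent even given $E^n$:
\begin{equation}\label{eq:indep}
\sum_i\HH(Z_i|E_i)-\HH(Z^n|E^n)=\sum_i\I(X_{\ell,i};Z_i|E_i)-\I(X_\ell^n;Z^n|E^n)=o(N).
\end{equation}

Let $\Omega_i=(J,E^n,Y^{i-1},Z_{i+1}^n)$, and let $V_i$ be the conditional law of $X_{\ell,i}$ given $\Omega_i$. The channel is memoryless, so $V_i$ meets the hypotheses of Lemma~\ref{lem:local}(ii). For the same reason, $\HH(Y_i|\Omega_i)=\HH(Y_i|V_i,E_i)$, and likewise for $Z_i$. The chain rule gives
\begin{equation}\label{eq:sl1}
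\I(J;Y^n|E^n)\le\textstyle\sum_i\I(V_i;Y_i|E_i).
\end{equation}
Summing the telescoping differences $\HH(Y^{i-1},Z_i^n|J,E^n)-\HH(Y^i,Z_{i+1}^n|J,E^n)$ gives the identity of \cite{ck}:
\[
\HH(Z^n|J,E^n)-\HH(Y^n|J,E^n)=\textstyle\sum_i\big(\HH(Z_i|V_i,E_i)-\HH(Y_i|V_i,E_i)\big).
\]
Combining it with \eqref{eq:indep} and $\HH(Y^n|E^n)\le\sum_i\HH(Y_i|E_i)$, we obtain
\begin{equation}\label{eq:sl2}
\I(J;Z^n|E^n)-\I(J;Y^n|E^n)\ge\textstyle\sum_i\big(\I(V_i;Z_i|E_i)-\I(V_i;Y_i|E_i)\big)-o(N).
\end{equation}

Let $T$ be uniform on $[n]$, $\rho_i=\alpha_i/\tau$, and $\nu_{\ell,i,u}=\pi_{i,u}/\tau$. Here $\pi_{i,u}$ is the law from Lemma~\ref{lem:local}(ii), with any atom at $0$ removed. With these parameters, $B^Z_\ell=B_\ell$. From \eqref{eq:three}, \eqref{eq:sl1}, \eqref{eq:sl2}, and $\HH(X_\ell^n)\le\log(\sM_\ell\sK_\ell\sG_\ell)$, we get
\[
\frac{\log\sM_\ell}N\le A^Y_\ell+o(1),\qquad
\frac{\log\sK_\ell}N\ge A^Z_\ell-A^Y_\ell-o(1),\qquad
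\frac{\log(\sM_\ell\sK_\ell\sG_\ell)}N\ge B^Z_\ell-o(1).
\]
The ordinary MAC converse \cite[Ch.~4]{egk}, applied under $\mathcal H=0$, gives $\sum_{j\in\mathcal J}\log\sM'_j\le\sum_iI_{\mathcal J}(p_i)+o(n)$. So \eqref{eq:region} holds up to $o(1)$. It remains to turn these parameters into a design.

\subsection{Converse: Passing to the Limit}
By Carath\'eodory's theorem, we can reduce $T$ to $3L+2^{L'}+1$ values while preserving all $A^Y_\ell$, $A^Z_\ell$, $B^Z_\ell$, $\E[I_{\mathcal J}(p_T)]$, and $\E[\tau^{-2m}F_{p_T}(\tau\rho_T)]$. The last quantity is at most $1$ by \eqref{eq:budget}, so $\E|\rho_T|^2\le C$. Mark the parameters with a superscript $(n)$, and pass to a subsequence on which $P_T^{(n)}\to P_T$ and $p_t^{(n)}\to p_t$.

If $P_T(t)=0$, phase $t$ contributes at most $CP_T^{(n)}(t)|\rho_t^{(n)}|\le C\sqrt{P_T^{(n)}(t)}\to0$ to each of $A^Y_\ell,A^Z_\ell,B^Z_\ell$. We discard such phases. In the other phases, $\rho_t^{(n)}$ is bounded, and we may assume that it converges to some $\rho_t$. Since $p_t^{(n)}\ge(1-o(1))p_t$, the definition of $\Phi$ gives $\E[\Phi_{p_T}(\rho_T)]\le1$.

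Finally, move each atom $v$ of $\nu^{(n)}_{\ell,t,u}$ to the point
\[
v'(x)=v(x)\min\{1,\rho_{\ell,t}(x)/\rho^{(n)}_{\ell,t}(x)\},
\]
with $v'(x)=0$ if $\rho^{(n)}_{\ell,t}(x)=0$. The new weights satisfy \eqref{eq:design} for the limit $\rho_t$. Moreover, $\sum_v\nu^{(n)}_{\ell,t,u}(v)|v-v'|\le|\rho_t^{(n)}-\rho_t|\to0$. By Lemma~\ref{lem:local}(i) and the Cauchy--Schwarz inequality, $A^Y_\ell$ and $A^Z_\ell$ change by $o(1)$.

We thus have designs that satisfy \eqref{eq:region} up to $o(1)$, which proves $\mathcal C\subseteq\Rout$. Every step of this subsection preserves blindness.

\subsection{The Exact Cases}
\emph{Case (a).} Split each phase $t$ of a design into phases $(t,u)$ of probability $P_T(t)p_t(u)$. In phase $(t,u)$, use the constant input $u$, the vector $\rho_t$, and the weights $\nu_{\ell,t,u}$. The quantities $A^Y_\ell,A^Z_\ell,B^Z_\ell$ are unchanged. The cost in \eqref{eq:design} does not increase, because $\liminf$ is superadditive. The new design is blind, and \eqref{eq:mac} holds for $R=0$.

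\emph{Case (b).} Convexity gives $\D_Y(v,u)\le\sum_xv(x)\D_Y(x,u)$, so $A^Y_\ell\le B^Y_\ell$ for every design. Hence \eqref{eq:region} implies \eqref{eq:det} for each user with $g_\ell=0$ or $k_\ell\ge k_\ell^\star$, and an $o(1)$ error carries over unchanged. Conversely, \eqref{eq:det} and \eqref{eq:mac} imply \eqref{eq:region} for the blind design that gives weight $\rho_{\ell,t}(x)$ to each ordinary symbol $x$. Theorem~\ref{th:code} has $\sG_\ell=1$ when $g_\ell=0$, so Corollary~\ref{cor:det} follows as well.

\emph{Case (c).} Fano's inequality gives $\HH(U^n)\ge n\log|\mathcal U|-o(n)$, and so $\D(P_{U^n}\|\prod_ip_i)=o(n)$. Let $f(u^n)$ be one of the three mutual informations in \eqref{eq:three}, evaluated with the non-covert input fixed to $u^n\in\mathcal U^n$.

Expand $f$ by the chain rule, with the $i$th output last. Only the last term depends on $u_i$. It is nonnegative and at most the single-letter mutual information between $X_{\ell,i}$ and that output given $X_{-\ell,i}$. By Lemma~\ref{lem:local}(ii), changing $u_i$ thus changes $f$ by at most $c_i=C|\alpha_i|$.

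Under a product law, such a function satisfies $\log\E e^{\lambda(f-\E f)}\le\lambda^2\sum_ic_i^2/8$ for all real $\lambda$ \cite{mcd}. The variational formula for divergence then gives a bound of Marton's type \cite{marton}:
\[
\big|\E_{P_{U^n}}f-\E_{\prod_ip_i}f\big|\le\sqrt{\tfrac12\,\D\big(P_{U^n}\big\|\textstyle\prod_ip_i\big)\sum_ic_i^2}=\sqrt{o(n)\,n\tau^2}=o(N).
\]
So \eqref{eq:three} holds up to $o(N)$ when $U^n\sim\prod_ip_i$, and we can single-letterize under this law instead. Then $U_i$ is independent of $(V_i,X_{-\ell,i})$, so $\pi_{i,u}$ is the same for all $u$ in the support of $p_i$. The resulting designs can be taken blind.

\section{Proof of Theorem~\ref{th:exp}}\label{app:exp}
The sum-rate is finite because $\E|\rho_T|^2\le C$. It is positive by Lemma~\ref{lem:cost}(ii) and Corollary~\ref{cor:det}. It remains to show that the possible values of $m$ are $1$, $2$, and the rationals $m\ge3$.

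\subsection{The Two Gaps}
Take minimizers $(u,\alpha^{(j)})$ in Lemma~\ref{lem:cost} with $\tau_j=|\alpha^{(j)}|\downarrow0$. On a subsequence, $u$ and the support $\mathcal I$ of $\alpha^{(j)}$ are fixed, and $\alpha^{(j)}/\tau_j\to a$. Write
\[
f(\alpha)=Q_{\alpha,u}-Q_{0,u}=f_1(\alpha)+f_2(\alpha)+O(|\alpha|^3),
\]
with $f_1$ linear and $f_2$ quadratic. Pinsker's inequality gives $f(\alpha^{(j)})=O(\tau_j^m)$. Every $\alpha$ supported in $\mathcal I$ has $Q_{\alpha,u}\ll Q_{\alpha^{(j)},u}\ll Q_{0,u}$, and so
\begin{equation}\label{eq:loj}
c|\alpha|^{2m}\le F_u(\alpha)\le C|f(\alpha)|^2 .
\end{equation}

If $m>1$, then $f_1(a)=0$. Hence $f(\tau a)=O(\tau^2)$, and \eqref{eq:loj} gives $m\ge2$.

If $m>2$, then also $f_1(\alpha^{(j)}/\tau_j^2)\to-f_2(a)$. The cone $f_1(\mathbb R_+^{\mathcal I})$ is finitely generated and therefore closed. So $f_1(b)=-f_2(a)$ for some $b\in\mathbb R_+^{\mathcal I}$. Then $f(\tau a+\tau^2b)=O(\tau^3)$, and \eqref{eq:loj} gives $m\ge3$.

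\subsection{Constructing the Channels}
Say that a polynomial map $f$ on a unit cube has \emph{order} $m$ if it vanishes exactly at $0$ and $\min_{|y|=\tau}|f(y)|=\Theta(\tau^m)$.

Suppose that $f:[0,1]^L\to\mathbb R^D$ is multilinear of order $m$. Take $L$ binary users and $\mathcal Z=[D]\times\{\pm1\}$. Let the input $x$ produce the output $(j,\pm1)$ with probability $(1\pm\epsilon f_j(x))/(2D)$, for small $\epsilon>0$. By multilinearity, $Q_\alpha$ is given by the same formula with $\alpha$ in place of $x$. So $F(\alpha)=\Theta(|f(\alpha)|^2)$, and the channel has exponent $m$. The receiver can observe each input through its own binary symmetric channel with crossover probability $\frac14$.

Any polynomial map of order $m\ge1$ can be made multilinear. Introduce several copies of each variable, use distinct copies within each monomial, and append the differences between copies as new coordinates. Up to constant factors, the norm of the new map is the norm of the old map at the first copies plus the norm of the differences. The order is therefore unchanged.

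The map $y\mapsto y^m$ handles $m=1,2$. For rational $m\ge3$, choose an integer $q\ge1$ such that $s=q(m-\lfloor m\rfloor)$ is an integer. Let $f(y_0,\dots,y_q)$ have the coordinates
\[
y_q^2-y_0^3,\qquad y_iy_j-y_{i'}y_{j'}\quad(i+j=i'+j'),\qquad y_0^{\lfloor m\rfloor-2}y_s^2 .
\]
On the curve $y_j=\sigma^{1+j/(2q)}$, all the binomials vanish and the last coordinate equals $\sigma^m$.

The binomials compare each $y_j^2$ with $y_0y_{2j}$ or $y_{2j-q}y_q$. So a zero of $f$ with $y_0=0$ is the origin. If $y_0>0$ and the binomials vanish, then $y_sy_{q-s}=y_0y_q>0$, and the last coordinate is positive. Hence $f$ vanishes only at $0$.

Suppose that $|f(y)|=o(\sigma^m)$ along a sequence with $\sigma=\max_jy_j\downarrow0$. All binomials are then $o(\sigma^3)$, so $y_q=O(\sigma^{3/2})$. The comparison above, applied to a largest coordinate, gives $y_0\sim\sigma$. Consequently $y_q\sim\sigma^{3/2}$ and $y_jy_{q-j}\sim\sigma^{5/2}$, which forces $y_j\ge(1-o(1))\sigma^{3/2}$ for all $j$.

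It follows that $y_{j-1}y_{j+1}\sim y_j^2$. The ratios $y_{j+1}/y_j$ are thus asymptotically equal, and $y_j\sim\sigma^{1+j/(2q)}$. The last coordinate of $f$ is then asymptotic to $\sigma^m$, a contradiction. So $f$ has order $m$.

\section{Proof of Theorem~\ref{th:multi}}\label{app:multi}
Given $a:\mathcal U\to[0,1]$, define an \emph{$a$-gate} with inputs $(x,u)$ as follows. Draw $\Theta$ uniformly from $[0,1]$, and call the gate open if $\Theta\le a(u)$. The gate outputs the set $\{\tilde u\in\mathcal U:\Theta\le a(\tilde u)\}$ and one bit. The bit is $1$ if the gate is open and $x=1$, and is a fair coin otherwise. For $x=0$, the output law does not depend on $u$. An observer who knows $u$ can tell whether the gate was open.

In both constructions, $Y$ consists of a bit $u'$ of $u$ and the output of an $a$-gate. The warden sees the output of a $b$-gate with $b>0$. Conditions (A1) and (A2) hold, and the $d$-letter bound on the non-covert rate is $dR\le\HH(U'^d|T)$.

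Let $v$ be a pmf on $\{0,1\}^d$. For $\mathcal A\subseteq[d]$, let $h_{\mathcal A}(v)$ be the divergence from the uniform law of the output bits in $\mathcal A$ when those gates are open. With $a_i=a(u_i)$,
\begin{equation}\label{eq:gate}
\D_Y(v,u^d)=\sum_{\mathcal A}h_{\mathcal A}\prod_{i\in\mathcal A}a_i\prod_{i\notin\mathcal A}(1-a_i)
=\sum_ia_ih_i+\sum_{i<j}a_ia_j(h_{ij}-h_i-h_j)+\cdots,
\end{equation}
where the omitted terms have degree at least three in the $a_i$. The same formula holds for $\D_Z$, with $b_i=b(u_i)$. Pinsker's inequality gives $\sum_ih_i\ge|v|^2/(2d)$, and $\D\le\chi^2$ gives $h_{\mathcal A}\le2^d|v|^2$.

\subsection{Proof of Part (a)}
Let $u=(u',u'')\in\{0,1\}^2$ and
\[
a(u)=\epsilon(u'+u''),\qquad b(u)=\epsilon(1-u'+u'')+\Lambda\epsilon^2,\qquad 0<\epsilon\le\min\{1/3,1/\Lambda\}.
\]
Both functions are at most $3\epsilon$. The nonlinear terms of \eqref{eq:gate} are therefore bounded in absolute value by $C_d\epsilon^2\sum_ih_i$, where $C_d$ depends only on $d$. Fix $\Lambda\ge1+2\max_{d\le d_0}C_d$.

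For $d\le d_0$ and any pmf $p$ of $U^d$, we obtain
\[
\E_p[\D_Z-\D_Y]\ge\epsilon^2\sum_ih_i-2\epsilon\sum_i\big|p(U_i'=1)-\tfrac12\big|\,h_i .
\]
Since $\D_Y\le C\sum_ih_i$ and $h_i\le C|v|$, every blind design satisfies
\[
A^Z-A^Y\ge cA^Y-C\,\E\Big[|\rho_T|\sum_i\big|p_T(U'_i=1)-\tfrac12\big|\Big].
\]
We have $\E|\rho_T|^2\le C$, and Pinsker's inequality gives
\[
2\,\E\textstyle\sum_i\big(p_T(U'_i=1)-\frac12\big)^2\le d\log2-\HH(U'^d|T).
\]
By the Cauchy--Schwarz inequality, all tuples in $\Rin^{(d)}$ satisfy
\begin{equation}\label{eq:sep}
k\ge cr-C\sqrt{\log2-R}.
\end{equation}
So $\Rin^{(d)}$ misses $\mathcal S$ for every $d\le d_0$ and every admissible $\epsilon$.

Now take a larger $d$. Let the $U'_i$ be independent fair bits, let $\Sigma=\sum_i(2U'_i-1)$, and set every $U''_i$ equal to $\mathbf 1\{\Sigma>0\}$. This supports $R=\log2$. Let $v$ be uniform on the all-zero and all-one words. Then $h_i=h_1$ for all $i$. Also $h_{ij}-h_i-h_j=\mu>0$, where $\mu$ is the mutual information between the bits of two open gates. Direct expansion gives
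\[
\E\sum_i(a_i-b_i)=-\Lambda d\epsilon^2,\qquad
\E\sum_{i<j}(a_ia_j-b_ib_j)=\epsilon^2(d-1)\E[\Sigma^+]+O(\epsilon^3),
\]
where $\Sigma^+=\max\{\Sigma,0\}$. By \eqref{eq:gate}, for fixed $d$,
\[
\E[\D_Y-\D_Z]=\epsilon^2\big(\mu(d-1)\E[\Sigma^+]-\Lambda dh_1\big)+O(\epsilon^3).
\]
The numbers $\mu$ and $h_1$ do not depend on $d$, while $\E[\Sigma^+]$ grows like $\sqrt d$. Choose first $d$ large and then $\epsilon$ small, so that the right side is positive. The design with the single pulse $v$ then gives a point of $\mathcal S$ in $\Rin^{(d)}\subseteq\mathcal C$.

\subsection{Proof of Part (b)}
Let $u=u'\in\{0,1\}$, with $a(0)=0$, $a(1)=\frac12$, $b(0)=1$, and $b(1)=\frac14$. Take $U$ uniform, and use the pulse $v=1$ only when $u=1$. Since $a(1)>b(1)$, this design gives a point of $\mathcal S$ in $\Rout$.

On the other hand, $\E_p[b-a]=\frac38-\frac54(p(1)-\frac12)$. The argument leading to \eqref{eq:sep}, with $d=1$, shows that $\Rin$ misses $\mathcal S$. By Theorem~\ref{th:main}(c), so does $\mathcal C$.

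\end{document}
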